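\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{FinSet}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title{Tense tensor products are triangular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functorial difference calculus is applied to the associative law. We show that every tense monoidal structure on the finite presheaves on a finite groupoid, for example on $n$-tuples of finite sets or on finite $G$-sets, is triangular: on each diagonal block of its discrete Jacobian it is affine in each variable. Nothing is assumed about colimits, degree or growth, and off the diagonal blocks degree and growth are unrestricted. It follows that a soft analytic monoidal structure on $G$-sets which restricts to the finite ones and has non-empty unit is a Day convolution, and that the finite functorial formal group laws in one variable are the functors $X+Y+S\times X\times Y$. The corresponding statement about cardinalities is false.
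\end{abstract}

\section*{Introduction}

\citet{ParA,ParB} has developed a calculus of finite differences for tense functors between presheaf categories, with a Jacobian and a Newton series. It reaches well beyond the analytic functors. The covariant power set, for instance, is tense and keeps finite sets finite, but it has no finite degree. We use this calculus to study the functional equation that comes up most often in category theory,
\[
(X\ot Y)\ot Z\cong X\ot(Y\ot Z).
\]

The solutions which preserve colimits in each variable are the convolutions of \citet{Day}, and classification results such as those of \citet{FLK} concern that case. Without it, even the question of which monoidal structures $\Set$ carries has, to our knowledge, produced only a list of examples \citep{MO,Spi}. Among them are the products $X+Y+S\times X\times Y$. These categorify the formal group laws $x+y+sxy$, which are the only polynomial ones in characteristic $0$ (see \citealp{CM}, and \citealp{Tay} for other combinatorial formal group laws). For polynomials in one variable one simply compares degrees. A tense functor need not have a degree, and in several variables there really are associative laws of arbitrarily fast growth.

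The main result, the triangularity theorem (Theorem~\ref{Thm-Main}), says where such nonlinearity can occur. The Jacobian of $\ot$ puts a preorder on the variables, and each output is affine in the inputs equivalent to it. So a tense monoidal structure on $\Fin^n$ is built in finitely many layers, each bi-affine over the previous ones (Corollary~\ref{Cor-Normal}). Two consequences are that the hypothesis of cocontinuity in Day's theorem can be automatic (Theorem~\ref{Thm-Day}), and a list of all the tense monoidal structures on $\Set$ that preserve finiteness (Theorem~\ref{Thm-Set}).

These facts can't be seen by counting the elements of $X\ot Y$. In Section~\ref{SSec-Count} we construct a tense functor, with no vanishing mixed differences, whose cardinalities are associative. The proof works instead with the supports of a single element relative to different bracketings. Its last step is modelled on the ping-pong argument of Klein and \citet{Tits}. The link between associators of bilinear products and the pentagon equation, used in Section~\ref{SSec-Set}, is due to \citet{Dav} in the case of vector spaces.

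\section{Supports}

This section fixes notation. Its ideas go back to \citet{Trn} and \citet{Man}.

\subsection{Tense functors}

Throughout, $\A$ is a finite groupoid and $\E=\Fin^{\A}$. The main examples are $\Fin^n$ and finite $G$-sets for a finite group $G$. We use the following facts about $\E$. Every object is a finite sum of connected objects, its \emph{components}. A subobject is a sum of components, so is complemented. The image of a connected object is a component. Finally, the hom sets are finite and there are only finitely many connected objects up to isomorphism.

A \emph{figure} of $X$ is a morphism $B\to X$ with $B$ connected. We write $2=1+1$, with injections $\iota_0,\iota_1$, and $!$ for any morphism to $1$.

As all subobjects are complemented, the definition of \citet[Section 2.2]{ParB} takes the following form.

\begin{definition}
A functor $F\colon\E^k\to\E$ is \emph{tense} if it preserves monomorphisms and their inverse images.
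\end{definition}

For $S\subseteq X$ we consider $FS$ as a subobject of $FX$. Composites and summands of tense functors are tense.

\subsection{Supports and differences}

A tense functor preserves binary intersections, and an object of $\E^k$ has finitely many subobjects. So we can make the following definition.

\begin{definition}
The \emph{support} of $w\colon W\to F(X_1,\dots,X_k)$ is the least tuple of subobjects $S_i\subseteq X_i$ such that $w$ factors through $F(S_1,\dots,S_k)$. We call $S_i$ the support \emph{in} $X_i$, and say that $w$ \emph{involves} the components of the $S_i$. The support of a subobject is that of its inclusion.
\end{definition}

\begin{proposition}\label{Prop-Supp}
Let $F$ and $G$ be tense, in any number of variables.
\begin{itemize}
\item[(1)] If $w\colon W\to FX$ has support $S$ and $f\colon X\to X'$, then $F(f)w$ has support $f(S)$.
\item[(2)] The support of $w$ is the union of the supports of the components of its image.
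\item[(3)] If $w\colon W\to GFX$ has support $T$ in $FX$, then $w$ and $T$ have the same support in $X$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By tenseness, $F(f)w$ factors through $FS'$ iff $w$ factors through $F(f^{-1}S')$, i.e.\ iff $f(S)\subseteq S'$. (2) is clear. (3) $w$ factors through $GFS$ iff $T\subseteq FS$.
\end{proof}

We use this proposition constantly, often without mention.

For connected $C$, the difference
\[
\Delta_C[F](X)=F(X+C)\setminus F(X)
\]
is the sum of the components of $F(X+C)$ that involve $C$. For representable $C$ this is Par\'e's partial difference, and these are the entries of his Jacobian. Similarly $\Delta_C\Delta_{C'}[F](X)$ is the sum of the components of $F(X+C+C')$ that involve both $C$ and $C'$ (cf.\ \citealp[Section 3.4]{ParB}).

\section{Tense monoidal structures}

\subsection{The triangularity theorem}

A monoidal structure $(\ot,I)$ on $\E$ is \emph{tense} if $\ot\colon\E^2\to\E$ is. No symmetry is assumed. By coherence we may omit brackets and units. A figure of $X_1\ot\dots\ot X_n$ then has a support in every block $X_i\ot\dots\ot X_j$ of consecutive factors. By Proposition~\ref{Prop-Supp}(3), the support in a block determines the supports in its sub-blocks. All the interest lies in blocks that overlap.

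\begin{definition}
\emph{Dependence} is the preorder $\preceq$ on connected objects generated by putting $C\preceq D$ whenever some figure $D\to X\ot Y$ involves a component, of $X$ or of $Y$, isomorphic to $C$. We call $C$ and $D$ \emph{equivalent} if $C\preceq D\preceq C$.
\end{definition}

By mapping everything but $C$ to $1$, we see that the generating relation holds exactly when $D$ maps to $\Delta_C[-\ot1](1)$ or to $\Delta_C[1\ot-](1)$. So for $\E=\Fin^n$ it records the non-empty entries of the two halves of the Jacobian of $\ot$ at $(1,1)$. The equivalence classes are the diagonal blocks in the finest block triangular form common to these two matrices.

We can now state the main result.

\begin{theorem}\label{Thm-Main}
Let $\ot$ be a tense monoidal structure on $\E$. A figure $D\to X\ot Y$ involves at most one component of $X$ equivalent to $D$, and at most one component of $Y$ equivalent to $D$. In other words, if $C$, $C'$ and $D$ are equivalent, there is no morphism from $D$ to
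\[
\Delta_C\Delta_{C'}[-\ot Y](X)\qquad\text{or}\qquad\Delta_C\Delta_{C'}[X\ot-](Y).
\]
\end{theorem}

The proof occupies Section~\ref{Sec-Proof}. First we move the unit to $0$.

\subsection{Translation}

One gets a formal group from an algebraic monoid by expanding the multiplication around the identity. The functorial version of this is a difference,
\[
X\odot Y=(I+X)\ot(I+Y)\setminus I\ot I .
\]

\begin{proposition}\label{Prop-Trans}
$\odot$ is a tense monoidal structure with unit $0$. If Theorem~\ref{Thm-Main} holds for $\odot$, it holds for $\ot$.
\end{proposition}

\begin{proof}
Let $\E_I$ be the category whose objects are the monomorphisms $I\to X$, and whose morphisms are those under $I$ for which the inverse image of $I$ is $I$. Then $X\mapsto I+X$ is an equivalence $\E\to\E_I$. By tenseness $\ot$ lifts to $\E_I$, using $I\cong I\ot I\to X\ot Y$. The associators and unitors are isomorphisms under $I$, by naturality and coherence, so they lift too. Transporting this structure to $\E$ gives $\odot$. It is tense because it is a summand of $(I+X)\ot(I+Y)$.

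A figure of $X\ot Y\subseteq(I+X)\ot(I+Y)$ whose support is not $(0,0)$ lies in $X\odot Y$, and has the same support there. So objects equivalent for $\ot$ are equivalent for $\odot$, and a counterexample for $\ot$ is one for $\odot$.
\end{proof}

When the unit is $0$, the objects $X=X\ot0$ and $Y=0\ot Y$ are subobjects of $X\ot Y$ with intersection $0\ot0=0$. This gives a natural inclusion
\[
X+Y\subseteq X\ot Y .
\]
The remaining components are those with non-zero support in both $X$ and $Y$. We call them, and the figures landing in them, \emph{mixed}. A figure $w$ is mixed iff $(f\ot g)w$ is.

\section{Proof of the theorem}\label{Sec-Proof}

In this section the unit is $0$. We suppose that some figure $t\colon D\to X\ot Y$ contradicts Theorem~\ref{Thm-Main}, and let $\Sigma$ be the equivalence class of $D$. These hypotheses are unchanged if we reverse the order of the tensor product, so everything we prove has a mirror image.

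The example to keep in mind is the coproduct of semigroups, where $X\ot Y$ is the set of words whose letters come alternately from $X$ and $Y$. It is infinite because a word can be extended forever, each new letter shielding the previous one from the next. We'll recover this behaviour from $t$ alone.

\subsection{Forks and steps}

\begin{definition}
Let $B\in\Sigma$. An \emph{$n$-fork} on $B$ is a figure
\[
B\to U\ot(C_1+\dots+C_n)\ot V
\]
which involves every $C_j$, where $C_j\in\Sigma$ and $U,V$ are arbitrary. It is a \emph{right} fork if $U=0$. A \emph{right step} from $B$ is a mixed figure $B\to C\ot1$ with $C\in\Sigma$, and a \emph{left step} is a mixed figure $B\to1\ot C$ with $C\in\Sigma$.
\end{definition}

\begin{lemma}\label{Lem-Fork}
Every $B\in\Sigma$ has an $n$-fork for each $n\geq1$, a right step, and a left step.
\end{lemma}

\begin{proof}
If $C\preceq B$ there is a figure $B\to U\ot C\ot V$ involving $C$. For the generating relation this follows by composing with an inclusion $X_0+C\subseteq X_0\ot C$ or $C+Y_0\subseteq C\ot Y_0$. The general case follows by substituting one such figure into the middle factor of another.

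The same inclusions turn $t$ into a $2$-fork on $D$. As $D\preceq B$, substitution gives a $2$-fork on every $B\in\Sigma$. Given an $n$-fork $B\to U\ot(Z+C_n)\ot V$ and a $2$-fork $C_n\to U'\ot(C+C')\ot V'$, consider the morphism
\[
Z+C_n\to U'\ot(Z+C+C')\ot V'
\]
given by the inclusion on $Z$ and the $2$-fork on $C_n$. Substituting it gives an $(n+1)$-fork.

A $2$-fork on $B$ followed by $C+C'\subseteq C\ot C'$ is a figure of $(U\ot C)\ot(C'\ot V)$ involving $C$ and $C'$. Its support in $U\ot C$ has a component $K$ involving $C$. Then $C\preceq K\preceq B$, so $K\in\Sigma$. Writing this support as $K+S$, we get a right step
\[
B\to(K+S)\ot C'\ot V\subseteq K\ot(S\ot C'\ot V)\to K\ot1 .
\]
Left steps are the mirror image.
\end{proof}

\subsection{Two bounds}

Finiteness limits what can happen to a support when we rebracket. The first bound says that the left-hand factor can't be copied too often.

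\begin{lemma}\label{Lem-Copy}
There is a number $r_0$ with the following property. For any figures $v\colon B\to1\ot C$ and $\omega\colon C\to Y\ot V$, the support of $w=(1\ot\omega)v$ in $1\ot Y$ has at most $r_0$ mixed components.
\end{lemma}

\begin{proof}
Let $r_0$ be the largest cardinality of a hom set $\E(B,2\ot K)$ with $B$ and $K$ connected.

Let $K$ be the image of $\omega$, so that $w$ factors through $1\ot K$. Let $S$ be the support of $w$ in $1\ot Y$, with mixed components $P_1,\dots,P_r$. For $\eps\in\{0,1\}^r$ define $s_\eps\colon S\to2\ot Y$ to be $\iota_{\eps(i)}\ot Y$ on $P_i$ and $\iota_0\ot Y$ on the other components. Considering $w$ as a figure of $S\ot V$, put
\[
w_\eps=(s_\eps\ot V)w\colon B\to2\ot Y\ot V .
\]
We have $({!}\ot Y\ot V)w_\eps=w$. So $w_\eps$ has the same support in $Y\ot V$ as $w$, and factors through $2\ot K$.

The support of $w_\eps$ in $2\ot Y$ is $s_\eps(S)$. It has just one component over $P_i$, whose support in $2$ is non-zero and lies in the summand numbered $\eps(i)$. Thus the $w_\eps$ are distinct, and $r\leq2^r\leq r_0$.
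\end{proof}

The second bound says that a few components can't hold many points of attachment. The following notation will be used until the end of Section~\ref{SSec-Ins}. Given right steps $g_j\colon C_j\to Y_j\ot1$ for $1\leq j\leq n$, let $Y=\sum Y_j$, let $N$ be the sum of $n$ copies of $1$, and let
\[
g\colon\textstyle\sum C_j\to Y\ot N
\]
be given on $C_j$ by $g_j$ followed by the two $j$th injections.

\begin{lemma}\label{Lem-Port}
There is a non-decreasing function $b\colon\mathbb N\to\mathbb N$, depending only on $\ot$, with the following property. Let $w\colon B\to U\ot(\sum C_j)\ot V$ be a figure and put
\[
w'=(U\ot g\ot V)w\colon B\to U\ot Y\ot N\ot V .
\]
Suppose the support of $w'$ in $U\ot Y$ has $r$ mixed components, with sum $P$. Then $P$ involves at most $b(r)$ of the $Y_j$.
\end{lemma}

\begin{proof}
Let $b(r)$ be the largest cardinality of a hom set
\[
\E\bigl(B,(1+P+1)\ot2\ot1\bigr)
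\]
with $B$ connected and $P$ having at most $r$ components. There are only finitely many such $B$ and $P$ up to isomorphism.

Let $J$ be the set of $j$ for which our $P$ involves $Y_j$. Consider $w'$ as a figure of $(U+P+Y)\ot N\ot V$. Each $\eps\in\{0,1\}^n$ gives a morphism $\eps\colon N\to2$, and so a figure
\[
z_\eps=\bigl(({!}+P+{!})\ot\eps\ot{!}\bigr)w'\colon B\to(1+P+1)\ot2\ot1 .
\]
We'll show that $z_\eps$ determines $\eps(j)$ for every $j\in J$. This gives $|J|\leq2^{|J|}\leq b(r)$.

Let $U'$ and $Y'$ be copies of $U$ and $Y$, and define
\[
\theta\colon U+P+Y\to(U'+U)\ot(Y+Y'),\qquad
\bar\theta\colon1+P+1\to(1+U)\ot(Y+1)
\]
as follows. On $P$ both are given by $P\subseteq U\ot Y$. On the outer summands, $\theta$ is the inclusion of $U'$ and of $Y'$, and $\bar\theta$ is the inclusion of the left and of the right copy of $1$. Put $y_\eps=(\theta\ot\eps\ot{!})w'$. Then:
\begin{itemize}
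\item[(a)] folding $U'$ onto $U$ and $Y'$ onto $Y$ takes $y_\eps$ to $\bigl(U\ot(Y\ot\eps)g\ot{!}\bigr)w$;
\item[(b)] mapping $U'$ and $Y'$ to $1$ takes $y_\eps$ to $(\bar\theta\ot2\ot1)z_\eps$.
\end{itemize}

Let $T$ be the support of $y_\eps$ in $(Y+Y')\ot2$, and let $j\in J$. As $P$ is contained in the support of $w'$, the figure $y_\eps$ involves the unprimed $Y_j$. So some component of $T$ involves it. By (a), folding takes any such component to a component of the image of $(Y\ot\eps)g$ which involves $Y_j$, and this can only be the image of $C_j$. As $g_j$ is mixed, the support in $2$ of that image is non-zero and lies in the summand numbered $\eps(j)$.

Thus $T$ has a component involving $Y_j$, and the support in $2$ of any such component determines $\eps(j)$. The same is true of the image of $T$ in $(Y+1)\ot2$. By (b) this image is the support of $(\bar\theta\ot2\ot1)z_\eps$, which depends only on $z_\eps$.
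\end{proof}

A first consequence is that forks can be made one-sided.

\begin{corollary}\label{Cor-Fork}
Every $B\in\Sigma$ has a right $m$-fork for each $m\geq1$.
\end{corollary}

\begin{proof}
Take an $n$-fork $w$ on $B$ with $n=m+b(m)$, choose right steps $g_j$, and form $w'$. It involves every $Y_j$. Let $S$ be its support in $U\ot Y$. A component $K$ of $S$ involving some $Y_j$ satisfies $Y_j\preceq K\preceq B$, so is in $\Sigma$.

There are at least $m$ such components. This is clear if $S$ has at least $m$ mixed components. If not, Lemma~\ref{Lem-Port} says that at least $m$ of the $Y_j$ are involved in no mixed component, and each of these must itself be a component of $S$. Write $S=S_1+S_2$ with $S_1$ a sum of $m$ components in $\Sigma$. Then
\[
B\to S\ot N\ot V\subseteq S_1\ot(S_2\ot N\ot V)
\]
is a right $m$-fork.
\end{proof}

\subsection{Insulation}\label{SSec-Ins}

\begin{definition}
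A right step $u\colon C\to C'\ot1$ \emph{insulates} a left step $v\colon B\to1\ot C$ if $(1\ot u)v$ factors through $(1+C')\ot1\subseteq1\ot C'\ot1$. Likewise a left step $v\colon C\to1\ot C'$ insulates a right step $u\colon B\to C\ot1$ if $(v\ot1)u$ factors through $1\ot(C'+1)$.
\end{definition}

This never happens for $X+Y+S\times X\times Y$. The next proposition is where the two bounds meet.

\begin{proposition}\label{Prop-Ins}
Every left step is insulated by some right step, and every right step by some left step.
\end{proposition}

\begin{proof}
Let $v\colon B\to1\ot C$ be a left step. Take $n>b(r_0)$, a right $n$-fork $f\colon C\to(\sum C_j)\ot V$, and right steps $g_j$ from the $C_j$. Put
\[
\omega=(g\ot V)f\colon C\to Y\ot N\ot V ,
\]
and let $S$ be the support of $(1\ot\omega)v$ in $1\ot Y$. By Lemma~\ref{Lem-Copy}, $S$ has at most $r_0$ mixed components. By Lemma~\ref{Lem-Port}, applied to $w=(1\ot f)v$, there is a $Y_j$ involved in none of them.

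Write $Y=Y_j+Z$ and let $u$ be the composite
\[
C\xrightarrow{\ \omega\ }Y\ot N\ot V\subseteq Y_j\ot(Z\ot N\ot V)\to Y_j\ot1 .
\]
It is a right step, as $\omega$ involves $Y_j$ and has non-zero support in $N$. Each component of $S$ is either $Y_j$ itself or is contained in $1\ot Z$. The morphism $1\ot Y\to1\ot Y_j\ot Z$ takes both $Y_j$ and $1\ot Z$ into $(1+Y_j)\ot Z$. So $u$ insulates $v$.

The second statement is the mirror image of the first.
\end{proof}

\subsection{Ping-pong}

We now store arbitrarily long binary words in objects of bounded size.

\begin{proof}[Proof of Theorem~\ref{Thm-Main}]
By Proposition~\ref{Prop-Trans} it is enough to get a contradiction from the hypotheses of this section. Lemma~\ref{Lem-Fork} and Proposition~\ref{Prop-Ins} give an infinite sequence of steps
\[
v_0\colon B_0\to1\ot B_1,\quad v_1\colon B_1\to B_2\ot1,\quad v_2\colon B_2\to1\ot B_3,\quad\dots
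\]
alternately left and right, each insulating the one before.

For $i=0,1$ let $m_i\colon2\ot1\to2$ and $m_i'\colon1\ot2\to2$ be the identity on $2$, $\iota_i$ on $1$, and $\iota_0\circ{!}$ on the mixed components. For each word $\eps\in\{0,1\}^k$ we define a figure
\[
w_\eps\colon B_0\to2\ot B_k\ot2 .
\]
For the empty word it is the inclusion. If $\eps$ has length $k$, then
\[
w_{\eps i}=\begin{cases}
(m_i\ot B_{k+1}\ot2)(2\ot v_k\ot2)w_\eps&\text{if $k$ is even,}\\
(2\ot B_{k+1}\ot m_i')(2\ot v_k\ot2)w_\eps&\text{if $k$ is odd.}
\end{cases}
\]
By induction $w_\eps$ involves $B_k$.

\medskip
\noindent(1) \emph{$w_\eps$ factors through $(2+B_k)\ot2$ for even $k$, and through $2\ot(B_k+2)$ for odd $k$.}

This is clear for $k=0$, and also for $k=1$, as $w_i$ lies in $2\ot B_1\ot0$. We pass from $k$ to $k+2$, and by symmetry may take $k$ even. The figure $c=(1\ot v_{k+1})v_k$ factors through $(1+B_{k+2})\ot1$, by insulation. The morphism
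\[
q=(m_i\ot B_{k+2}\ot1)(2\ot c)\colon2\ot B_k\to2\ot B_{k+2}\ot1
\]
is the inclusion on $2$ and $(\iota_i\ot B_{k+2}\ot1)c$ on $B_k$. So it takes $2+B_k$ into $(2+B_{k+2})\ot1$. The claim follows because
\[
w_{\eps ii'}=(2\ot B_{k+2}\ot m'_{i'})(q\ot2)w_\eps .
\]

\noindent(2) \emph{For every $h\colon B_k\to K$ with $K$ connected, the $2^k$ figures $(2\ot h\ot2)w_\eps$ are distinct.}

This is trivial for $k=0$. We pass from $k$ to $k+1$, again taking $k$ even. Given $h\colon B_{k+1}\to K$, factor $(1\ot h)v_k$ as
\[
B_k\xrightarrow{\ h'\ }K'\subseteq1\ot K
\]
with $K'$ a mixed component. Let $e_i\colon2+K'\to2\ot K$ be the inclusion on $2$ and $\iota_i\ot K$ on $K'$. It is monic, since $\iota_i\ot K$ is monic and $e_i(K')$ is mixed. Using (1) to consider $w_\eps$ as a figure of $(2+B_k)\ot2$, we have
\[
(2\ot h\ot2)w_{\eps i}=(e_i\ot2)\bigl((2+h')\ot2\bigr)w_\eps .
\]
The support of this figure in $2\ot K$ has exactly one mixed component, $e_i(K')$, and the support in $2$ of that component determines $i$. As $e_i\ot2$ is monic, the figure then determines $((2+h')\ot2)w_\eps$, and so its image $(2\ot h'\ot2)w_\eps$ in $2\ot K'\ot2$. By the induction hypothesis for $h'$, it determines $\eps$.

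\medskip
Taking $h$ to be the identity in (2), we get $|\E(B_0,2\ot B_k\ot2)|\geq2^k$ for all $k$. But these hom sets are finite, and there are only finitely many $B_k$ up to isomorphism. This is our contradiction.
\end{proof}

\section{Consequences}

\subsection{The normal form}

The unit is arbitrary again. When $\A$ is a finite set the connected objects are the representables, which we identify with the elements of $\A$. The theorem then says that a partial Newton series stops at bidegree $(1,1)$.

\begin{corollary}\label{Cor-Normal}
Let $\ot$ be a tense monoidal structure on $\Fin^{\A}$, with $\A$ a finite set. Let $c\in\A$ have equivalence class $\Sigma$. There is a natural isomorphism
\[
(X\ot Y)_c\cong K+\sum_{a\in\Sigma}L_a\times X_a+\sum_{b\in\Sigma}R_b\times Y_b+\sum_{a,b\in\Sigma}M_{ab}\times X_a\times Y_b
\]
where $K$, $L_a$, $R_b$, $M_{ab}$ are tense functors of the coordinates of $X$ and $Y$ strictly below $c$.
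\end{corollary}

\begin{proof}
Let $X^<\subseteq X$ and $Y^<\subseteq Y$ consist of the coordinates strictly below $c$. Outside of these, an element of $(X\ot Y)_c$ involves at most one $x\in X_a$ and at most one $y\in Y_b$, with $a,b\in\Sigma$. Sorting the elements according to these $x$ and $y$ is natural, by Proposition~\ref{Prop-Supp}(1). Those that involve a given $x$ and $y$ correspond bijectively to the elements of $((X^<+a)\ot(Y^<+b))_c$ involving both $a$ and $b$. So we take for $M_{ab}$ this mixed second difference at $(X^<,Y^<)$. In the same way $L_a$ and $R_b$ are the first differences there, and $K=(X^<\ot Y^<)_c$. They are all summands of tense functors.
\end{proof}

The coordinates in a down-closed subset of $\A$ depend only on each other, so they carry a monoidal structure of their own. Adding one equivalence class at a time, we get a tower of monoidal categories and strong monoidal projections, each bi-affine over the one below.

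\subsection{Convolution}

\begin{corollary}\label{Cor-Affine}
Let $\ot$ be a tense monoidal structure on $\E$ which preserves epimorphisms and for which all representables are equivalent. Then
\[
X\ot Y\cong K+L(X)+R(Y)+M(X,Y)
\]
naturally, where $K$ is constant and $L$, $R$, $M$ preserve finite sums in each variable.
\end{corollary}

The first hypothesis is automatic if $\A$ is discrete, and the second if $\A$ is a group.

\begin{proof}
Choose epimorphisms $\widetilde X\to X$ and $\widetilde Y\to Y$ from sums of representables. Every component of $X\ot Y$ contains the image of an element of $\widetilde X\ot\widetilde Y$, that is, of a figure with representable domain. By Theorem~\ref{Thm-Main} that figure involves at most one component on each side, and so the given component does too. Now split $X\ot Y$ into four summands according to which of the two supports are non-zero.
\end{proof}

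The soft analytic functors of \citet[Section 5.2]{ParB} are tense, as shown there. By definition they are colimits of finite products of evaluation functors, so they also preserve epimorphisms and sifted colimits.

\begin{theorem}\label{Thm-Day}
Let $G$ be a finite group and $(\ot,I)$ a monoidal structure on $\Set^G$ with $\ot$ soft analytic. Suppose that $I$ is finite, and that $X\ot Y$ is finite whenever $X$ and $Y$ are.
\begin{itemize}
\item[(1)] If $I\neq0$, then $\ot$ is cocontinuous in each variable. So it is the Day convolution of a promonoidal structure on $G$.
\item[(2)] If $I=0$, then $X\ot Y\cong X+Y+M(X,Y)$ with $M$ cocontinuous in each variable.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{Cor-Affine} applies to the finite $G$-sets.

(1) We have $K+L(I)=I\ot0=0$. The free orbit $G$ maps to $I$, so $L(G)=0$. As $L$ preserves finite sums and epimorphisms, $L=0$. Similarly $R=0$. So on finite $G$-sets $\ot$ preserves finite sums in each variable. By taking filtered colimits it does so on all $G$-sets, and a functor preserving finite sums and sifted colimits is cocontinuous. Thus $\ot$ is biclosed, and the biclosed structures on a presheaf category are the convolutions \citep{Day}.

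(2) By tenseness, the complement $M(X,Y)$ of $X+Y$ is a summand of $\ot$ on all $G$-sets. So $M$ preserves sifted colimits, and we conclude as in (1).
\end{proof}

\subsection{Formal group laws on sets}\label{SSec-Set}

In one variable tenseness has a simple meaning. Call a monoidal structure on $\Set$ or $\Fin$ a \emph{formal group law} if its unit is $0$ and the canonical transformation $X+Y\to X\ot Y$ is the injection of a summand, so that
\[
X\ot Y=X+Y+N(X,Y)
\]
for some functor $N$.

\begin{proposition}
The formal group laws are exactly the tense monoidal structures with unit $0$.
\end{proposition}

\begin{proof}
We have seen one direction. For the other, note that $X\ot-$ and $-\ot Y$ preserve monomorphisms, as these are either split or have empty domain.

Let $f\colon X\to X'$ and $g=g_0+g_1\colon Y_0+Y_1\to Y_0'+Y_1'$. Suppose $w\in X\ot(Y_0+Y_1)$ has $(f\ot g)w\in X'\ot Y_0'$. Consider $w$ as an element of the larger set $(X\ot Y_0)\ot Y_1$. Its image under $(f\ot g_0)\ot g_1$ is in the first summand $X'\ot Y_0'$. As the three summands are functors, $w$ is in the first summand $X\ot Y_0$. This and its mirror image show that $\ot$ preserves inverse images.
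\end{proof}

\begin{theorem}\label{Thm-Set}
Let $\ot$ be a tense monoidal structure on $\Fin$, or one on $\Set$ for which the tensor product of finite sets is finite. Then either it is the cartesian structure, or its unit is $0$ and
\[
X\ot Y\cong X+Y+S\times X\times Y
\]
for a finite set $S$. Up to isomorphism, the structures of the second kind correspond to finite sets $S$ with a bijection $\sigma\colon S^2\to S^2$ satisfying the pentagon equation $\sigma_{23}\sigma_{13}\sigma_{12}=\sigma_{12}\sigma_{23}$.
\end{theorem}

\begin{proof}
The endomorphisms of the unit commute, so $I$ is $0$ or $1$. If $I=1$, an element of $X\ot Y$ has images $x\in X\ot1=X$ and $y\in1\ot Y=Y$, and by tenseness it is the unique element of $\{x\}\ot\{y\}$. So $X\ot Y\cong X\times Y$. The constraints are the usual ones, as $X$ and $X\times Y\times Z$ have no non-trivial natural automorphisms.

Let $I=0$ and let $S$ be the set of mixed elements of $1\ot1$. Corollary~\ref{Cor-Normal} gives the formula for finite sets.

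Next we extend it to infinite sets, when these are present. For $s\in S$ let $H_sX$ be the fibre of $X\ot1\to1\ot1$ over $s$. This functor is the identity on finite sets, so there is a unique transformation $\eta\colon\mathrm{id}\to H_s$, and it is monic. For finite $Y$, tenseness applied to $X\ot Y\to1\ot Y$ gives
\[
X\ot Y=X+Y+\sum_sH_sX\times Y .
\]
Now $1$ is a monoid, so $-\ot1$ is a monad, with multiplication $(X\ot1)\ot1\cong X\ot(1\ot1)\to X\ot1$. The fibres of $(X\ot1)\ot1$ over the elements of full support in $1\ot1\ot1$ are the sets $H_tH_sX$. Taking $Y=1\ot1$ above, we see that the multiplication restricts to isomorphisms $H_tH_s\to H_{st}$, for some associative operation on $S$.

Suppose $e\in S$ is idempotent, and write $H=H_e$ and $m\colon HH\to H$ for this isomorphism. As $m$ is associative and invertible, $Hm=mH$. The monomorphism $\phi=m\cdot\eta H\colon H\to H$ therefore satisfies
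\[
\phi H=Hm\cdot\eta HH=\eta H\cdot m .
\]
So the image of $\phi_Z$ is contained in that of $\eta_Z$ when $Z=HX$, and hence for every non-empty $Z$, which is a retract of $HZ$. Since $\phi\eta=\eta$ and $\phi$ is monic, $\eta$ is invertible.

Any $s\in S$ has an idempotent power, so there is a chain of monomorphisms
\[
\mathrm{id}\to H_s\to H_s^2\to\dots\to H_s^n\cong\mathrm{id}.
\]
Its composite can only be the identity, so $H_s\cong\mathrm{id}$. The same goes for the other variable. By tenseness every mixed element of $X\ot Y$ now lies in a unique $\{x\}\ot\{y\}$, which proves the formula.

Finally, write $x\cdot_sy$ for $(s,x,y)$. By coherence the associator is the evident identification on elements which omit one of the three variables. By naturality it is given on the others by
\[
(x\cdot_sy)\cdot_tz\longmapsto x\cdot_{s'}(y\cdot_{t'}z),\qquad(s',t')=\sigma(s,t),
\]
for a bijection $\sigma$. Any bijection gives a natural isomorphism satisfying the unit axiom, and the pentagon commutes on elements which omit a variable. On $((w\cdot_sx)\cdot_ty)\cdot_uz$, its two sides act on $(s,t,u)$ by $\sigma_{23}\sigma_{13}\sigma_{12}$ and $\sigma_{12}\sigma_{23}$. In the same way, an isomorphism between two such structures is a bijection $S\to S'$ commuting with the $\sigma$'s.
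\end{proof}

\citet{COV} show that the isomorphism classes of non-empty finite bijective solutions of the pentagon equation correspond to pairs consisting of a positive integer and an isomorphism class of matched pairs of finite groups. This makes the list explicit.

\section{Examples}

\subsection{The limits of the theorem}

\begin{example}
Off the diagonal blocks there is no bound on degree or growth. Let $\Theta\colon\Fin\to\Fin$ be any tense functor with $\Theta0=0$, such as the non-empty power set or one of its iterates. On $\Fin^2$ put
\[
(X,X')\ot(Y,Y')=\Bigl(X+Y,\ X'+Y'+\bigl(\Theta(X+Y)\setminus(\Theta X+\Theta Y)\bigr)\Bigr).
\]
Every bracketing of a product of objects $(X_i,X_i')$ is canonically isomorphic to
\[
\Bigl(\textstyle\sum X_i,\ \sum X_i'+\bigl(\Theta(\sum X_i)\setminus\sum\Theta X_i\bigr)\Bigr),
\]
and this gives a tense monoidal structure.
\end{example}

The next two examples are well known.

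\begin{example}
The values must be finite. On $\Set$, let $X\ot Y$ be the set of non-empty words with letters alternately from $X$ and $Y$. An iterated product consists of the words in which adjacent letters come from different factors. This is a formal group law, and it contains $X\times Y\times X$.
\end{example}

\begin{example}
So must the number of variables. On $\mathbb N$-graded sets with finitely many elements in all, the substitution product
\[
(X\circ Y)_n=\sum_k\ \sum_{n_1+\dots+n_k=n}X_k\times Y_{n_1}\times\dots\times Y_{n_k}
\]
is monoidal and tense, and $(X\circ Y)_0$ contains $X_2\times Y_0^2$.
\end{example}

\subsection{Counting is not enough}\label{SSec-Count}

The iterated differences of the cardinality of a tense functor are non-negative, since they count something. One might hope that this and associativity would already force the conclusion of Theorem~\ref{Thm-Set}, as they do for polynomials. They don't.

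\begin{proposition}
There is a tense functor $F\colon\Fin^2\to\Fin$ such that $f(i,j)=|F(i,j)|$ is a commutative monoid structure on $\mathbb N$ with unit $0$, and whose Newton coefficients $c_{ij}=\Delta_x^i\Delta_y^jf(0,0)$ are positive for all $i,j\geq1$.
\end{proposition}

\begin{proof}
We construct an additive submonoid $\Lambda$ of $[0,\infty)$ which meets each bounded interval in a finite set. Write $\nu(t)$ for the number of its elements less than $t$. Start with $\Lambda\cap[0,1]=\{0,1\}$. Suppose $\Lambda\cap[0,k]$ is known and contains $k$. Let $t_1<\dots<t_s=k+1$ be the sums of two of its elements that lie in $(k,k+1]$, and put $t_0=k$. For $p=1,\dots,s$ in turn, add $t_p$ to $\Lambda$, together with enough points of $(t_{p-1},t_p)$ to make
\[
\nu(t_p)>4^{\nu(t_{p-1})}\,\nu(t_{p-1}).
\]
The non-zero elements of $\Lambda$ are at least $1$, so it is closed under addition. List it as $0=h_0<h_1<\cdots$ and put $f(i,j)=\nu(h_i+h_j)$. This is a monotone commutative monoid structure on $\mathbb N$.

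For $i,j\geq1$, the sum $h_i+h_j$ is some $t_p$, and both $h_{i-1}+h_j$ and $h_i+h_{j-1}$ are at most $t_{p-1}$. Let $q=\nu(t_{p-1})$. Then $f(i',j')\leq q$ for all $(i',j')\leq(i,j)$ other than $(i,j)$ itself. In particular $i,j\leq q$. The alternating sum for $c_{ij}$ now gives
\[
c_{ij}\geq f(i,j)-2^{i+j}q\geq\nu(t_p)-4^qq>0 .
\]

Let $F(X,Y)$ be $X+Y$ together with the triples $(A,B,l)$, where $A\subseteq X$ and $B\subseteq Y$ are non-empty and $0\leq l<c_{|A|,|B|}$. A pair of functions $(\alpha,\beta)$ takes $(A,B,l)$ to $(\alpha A,\beta B,l)$ if it is one-to-one on $A$ and on $B$, and to $(\alpha A,\beta B,0)$ otherwise. This functor is tense, and by Newton's formula its cardinality is $f$.
\end{proof}

So $F(F(X,Y),Z)$ and $F(X,F(Y,Z))$ are always in bijection, but by Theorem~\ref{Thm-Set} no choice of bijections makes $F$ a monoidal structure.

\subsection{Concluding remark}

Two questions are not settled here. The first is what happens without tenseness. There is a monoidal structure on $\Fin$ with unit $0$ and $X\ot Y=1$ for all non-empty $X$ and $Y$, and it is not tense. We don't know whether there are less degenerate ones. Lemma~\ref{Lem-Copy} depends on the fact that identifying elements in one variable can't shrink the support in the other, and we have no substitute for this.

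The second is what happens when $\A$ is a finite category but not a groupoid. Supports, forks and steps still make sense, using complemented subobjects. But there may then be connected objects of unbounded size, and our definitions of $r_0$ and $b(r)$ no longer give finite numbers.

\end{document}
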